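# Counting k-edge subgraphs with a hereditary property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roth, Schmitt and Wellnitz classified the complexity of counting and detecting the $k$-edge subgraphs of a graph that have a minor-closed property. We extend the classifications of exact counting and of detection to all hereditary properties. We extend their approximation scheme to all subgraph-closed properties, and to several further classes. The hardness results follow from unconditional treewidth bounds in the homomorphism basis, which are tight up to a constant factor. We also give counterexamples to the classification they conjectured for arbitrary properties.

## 1. Introduction

Graphs are finite and simple. A *pattern* is a graph without isolated vertices. A *property* $\Phi$ is an isomorphism-invariant $\{0,1\}$-valued function on graphs, and its *members* are the graphs with value 1. It is *hereditary* if induced subgraphs of members are members. Minor-closed properties are subgraph-closed, and subgraph-closed properties are hereditary.

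Write $\Phi_k$ for the finite set of member patterns with $k$ edges, up to isomorphism. Write $M_k$ for the $k$-edge matching, $\nu$ for the matching number, and $aH$ for $a$ disjoint copies of $H$. Let $\mathrm{sub}$, $\mathrm{emb}$ and $\hom$ count subgraph copies, injective homomorphisms and homomorphisms.

Given an $n$-vertex graph $G$ and a parameter $k\ge1$, the problem #EdgeSub($\Phi$) asks for
$$N_k(G)=\sum_{H\in\Phi_k}\mathrm{sub}(H,G).$$
The problem EdgeSub($\Phi$) asks whether $N_k(G)>0$. An FPTRAS computes a $(1\pm\varepsilon)$-approximation of $N_k(G)$ with probability at least $1-\delta$, in time $f(k)\,\mathrm{poly}(n,1/\varepsilon,\log(1/\delta))$.

There is a unique finite expansion
$$N_k(G)=\sum_F\alpha_k(F)\hom(F,G),\tag{1}$$
and every $F$ with $\alpha_k(F)\neq0$ is a quotient of a graph in $\Phi_k$ [5]. Put
$$w_\Phi(k)=\max\{\mathrm{tw}(F):\alpha_k(F)\ne0\},\qquad \nu_\Phi(k)=\max\{\nu(H):H\in\Phi_k\},$$
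with $\max\emptyset=0$. We use the following theorem of Curticapean, Dell and Marx [5].

> For computable $\Phi$, #EdgeSub($\Phi$) can be solved in time $f(k)\,n^{w_\Phi(k)+O(1)}$. It is #W[1]-hard if $w_\Phi$ is unbounded.

This criterion is implicit. The difficulty is to understand the cancellations in (1).

### Previous results

Roth, Schmitt and Wellnitz [1] proved the following for minor-closed $\Phi$.

- Exact counting is fixed-parameter tractable (FPT) if $\Phi$ is identically true or has bounded matching number, and #W[1]-hard otherwise.
- An FPTRAS always exists.
- Detection is always FPT.

Peyerimhoff, Roth, Schmitt, Stix and Vdovina [2] completed the quantitative part. Their proof gives $w_\Phi(k)=\Omega(k)$ for infinitely many $k$ in every hard minor-closed case, and also for bipartiteness. The journal version of both papers is [3].

Hardness is also known for single patterns of unbounded matching number [6], for connected, Hamiltonian, Eulerian and claw-free graphs [1], and for degree constraints [4]. To my knowledge, no classification was known for hereditary properties, or even for subgraph-closed ones. Focke and Roth [7] classified hereditary properties for a different problem, counting *vertex-induced* subgraphs.

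We use two further results of [1], valid for every computable $\Phi$.

- **(R1)** If all matchings or all stars are members, then EdgeSub($\Phi$) is FPT.
- **(R2)** If all matchings and all stars are members, then #EdgeSub($\Phi$) has an FPTRAS.

### New results

**Theorem 1.** Let $\Phi$ be hereditary.

**(a)** Suppose all matchings are members and $\Phi$ is not identically true. Then there is $\gamma>0$ such that $\gamma k\le w_\Phi(k)\le k$ for all sufficiently large $k$.

**(b)** Suppose $M_s$ is not a member. Then for all $k$,
$$\frac{\nu_\Phi(k)}{4s}\le w_\Phi(k)\le2\nu_\Phi(k)\le\sqrt{8sk}.$$
If $\nu_\Phi$ is unbounded, then $\nu_\Phi(k)\ge\sqrt{k/2}$ for infinitely many $k$.

So only three orders of growth occur: constant, $\sqrt k$ (attained infinitely often), and $k$.

**Theorem 2.** Let $\Phi$ be computable and hereditary.

1. **Exact counting.** #EdgeSub($\Phi$) is FPT if $\Phi$ is identically true or has bounded matching number. Otherwise it is #W[1]-hard.
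2. **Detection.** EdgeSub($\Phi$) is W[1]-hard if all cliques are members while some matching and some star are not. Otherwise it is FPT.
3. **Approximation.** #EdgeSub($\Phi$) has an FPTRAS if (i) all stars are members, or (ii) some clique is not a member, or (iii) $\Phi$ is closed under disjoint unions.

A subgraph-closed property that contains all cliques is identically true. Hence **all three parts of the minor-closed classification hold for every computable subgraph-closed property**.

Theorem 1(a) applies, for example, to triangle-free, 3-colourable, chordal, perfect and interval graphs. Theorem 1(b) applies to split graphs. Theorem 2(3) covers claw-free graphs, whose approximability is listed as unknown in [1, Table 1].

Combined with Marx's theorem [9] as in [1, 2], Theorem 1(a) extends their conditional lower bound to hereditary properties: under the Exponential Time Hypothesis there is no $f(k)n^{o(k/\log k)}$ algorithm. Refutations of that hypothesis have recently been announced (see [10]), so we state our bounds for $w_\Phi$, where they are unconditional. By [11], $w_\Phi(k)$ is the Weisfeiler–Leman dimension of $N_k$.

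Finally, the introduction of [1] conjectures a classification for arbitrary computable $\Phi$. It says that #EdgeSub($\Phi$) is #W[1]-hard unless the following holds for some constant $B$:

> For every $k$, either all $k$-edge members or all $k$-edge non-members have matching number at most $B$.

**Theorem 3.** There are computable properties that violate this condition for every $B$ and for which #EdgeSub is FPT. So the conjecture fails unless #W[1] collapses to FPT.

The corresponding conjecture for vertex-induced subgraphs was refuted in [8].

### Method

Fractures and the reduction to fixed points of a $p$-group come from [1]. Minimal failing fixed points were used for vertex-induced subgraphs in [12].

The papers [1, 2] evaluate $\Phi$ on the fixed points of particular Cayley graphs. A general hereditary property may hold on all of these. We instead insert an expander into a non-member of $\Phi$. The main new step is a well-founded rank on non-members. If we start from a non-member of least rank, every invariant fracture that destroys the expander is a member.

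## 2. Fractures

A *fracture* $\sigma$ of a pattern $H$ assigns to each vertex a partition of its incident edges. The pattern $H^\sigma$ is obtained by splitting each vertex into one vertex per block. Write $\tau\le\sigma$ if $\tau$ refines $\sigma$ at every vertex. The fractures of $H^\sigma$ correspond to the fractures $\tau\le\sigma$ of $H$. The finest fracture $\bot$ gives a matching.

Fix $\Phi$ and $k$. For a $k$-edge pattern $F$, put $c(F)=|\mathrm{Aut}(F)|\,\alpha_k(F)$. The next lemma is an uncoloured form of the coefficient formula of [1].

**Lemma 4.** For every $k$-edge pattern $H$,
$$\Phi(H)=\sum_\sigma c(H^\sigma).\tag{2}$$
The function $c$ is integer-valued. If a 5-group acts on $H$ by automorphisms and $\sigma$ is an invariant fracture, then
$$\Phi(H^\sigma)\equiv\sum_{\tau\le\sigma,\ \tau\text{ invariant}}c(H^\tau)\pmod 5.\tag{3}$$

*Proof.* We have
$$\Phi(H)=\sum_{A\subseteq E(H)}(-1)^{k-|A|}N_k\big((V(H),A)\big),$$
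since only $A=E(H)$ contributes. Substitute (1). By inclusion–exclusion, $\alpha_k(F)$ is multiplied by the number of homomorphisms $F\to H$ that cover every edge of $H$.

Each $F$ in (1) is a pattern with at most $k$ edges, so such a homomorphism is bijective on edges. It therefore factors uniquely as an isomorphism $F\to H^\sigma$ followed by the projection $H^\sigma\to H$. This gives (2).

Every fracture other than the coarsest increases the number of vertices. So integrality follows from (2) by downward induction on $|V(H)|$.

For (3), apply (2) to $H^\sigma$. The group permutes the fractures $\tau\le\sigma$ and preserves the isomorphism type of $H^\tau$. Every orbit with more than one element has size divisible by 5. ∎

### Proof of Theorem 1(b)

Let $H\in\Phi_k$ have a maximum matching of size $\nu$. Form an auxiliary graph on the matching edges, joining two of them if an edge of $H$ connects them. Since $H$ has no induced $M_s$, this graph has no independent set of size $s$. By Turán's theorem it has at least $\nu^2/(2s)-\nu/2$ edges.

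Counting the matching edges as well, the $2\nu$ matched vertices span at least $\nu^2/(2s)$ edges of $H$. A graph of treewidth $t$ on $m$ vertices has at most $tm$ edges. Hence
$$\nu(H)\le\sqrt{2sk},\qquad \mathrm{tw}(H)\ge\frac{\nu(H)}{4s}.\tag{4}$$

Every quotient of $H$ has a vertex cover of size at most $2\nu(H)$, and so has treewidth at most $2\nu(H)$. This proves the upper bounds.

For the lower bound, assume $\Phi_k\neq\emptyset$. Among the $H\in\Phi_k$ with $\nu(H)=\nu_\Phi(k)$, choose one with the most vertices. Splitting vertices cannot decrease the matching number, so every proper fracture of $H$ gives a non-member. By (2) and induction, $c$ vanishes on these graphs, and $c(H)=1$. Now apply (4).

Finally, if a member has a matching of size $\nu$, then the matched vertices induce a member pattern with $k$ edges, where $\nu\le k\le2\nu^2$. This proves the last assertion. ∎

## 3. An edge-transitive expander

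**Lemma 5.** There is a constant $C$ such that for every integer $t\ge1$ there is a 5-regular bipartite graph $X$, with sides $L$ and $R$, satisfying:

- $\mathrm{tw}(X)\ge t$, $|L|=|R|\ge t$, and $|E(X)|\le Ct$;
- a 5-group $\Gamma$ acts on $X$, preserves both sides, and is transitive on edges.

The groups and the angle estimate below are of the kind used by Ershov and Jaikin-Zapirain [13], Kassabov [14], and Kaufman and Oppenheim [15]. We give a full proof.

*Proof.* **Construction.** Index matrix rows and columns by $\mathbb Z_5$, and let $E_{ij}$ be the matrix units. For $m\ge3$, let $U=U_m$ be the group generated by the five matrices
$$g_i=I+\xi E_{i,i+1}\qquad(i\in\mathbb Z_5)$$
over $\mathbb F_5[\xi]/(\xi^m)$. Its elements are congruent to $I$ modulo $\xi$, so it is a 5-group. Reduction modulo $\xi^m$ shows that $|U_{m+1}|\le5^{25}|U_m|$.

Over $\mathbb F_5[\xi]$, the product $g_0g_1g_2g_3g_4$ has trace $\xi^5$. The trace of a matrix of finite order is algebraic over $\mathbb F_5$, so this product has infinite order. Hence $|U_m|\to\infty$.

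Each $A_i=\langle g_i\rangle$ has order 5. Let $L=U$, let $R$ be the set of all cosets $uA_i$, and join each element to the five cosets that contain it. This graph $X$ is 5-regular.

Cyclically shifting the indices defines an automorphism $\theta$ of $U$ with $\theta(g_i)=g_{i+1}$. The 5-group $\Gamma=U\rtimes\langle\theta\rangle$ acts on $X$, with $U$ acting by left multiplication. It maps the edge $(I,A_0)$ to every edge $(u,uA_i)$.

**Spectral gap.** Consider the right regular representation on $\mathbb C^U$. Let $P_i$ be the orthogonal projection onto the orthogonal complement of the $A_i$-fixed vectors, and put $D=\sum_iP_i$. The kernel of $D$ consists of the constant functions.

If $j\ne i\pm1$, then $g_i$ and $g_j$ commute, so $P_iP_j\succeq0$.

The pair $g_i,g_{i+1}$ generates the Heisenberg group of order $125$, whose irreducible representations have dimension 1 or 5.

- In dimension 1, the operator $P_i+P_{i+1}$ equals $0$, $1$ or $2$.
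- In dimension 5, $g_i$ has five distinct eigenvalues and $g_{i+1}$ cyclically permutes an orthonormal eigenbasis. Their fixed spaces are lines at an angle of cosine $\eta=1/\sqrt5$. So $P_i+P_{i+1}$ has eigenvalues $1\pm\eta$ and $2$.

Thus $(P_i+P_{i+1})^2\succeq(1-\eta)(P_i+P_{i+1})$, that is,
$$P_iP_{i+1}+P_{i+1}P_i\succeq-\eta(P_i+P_{i+1}).$$
Summing gives $D^2\succeq(1-2\eta)D$. Every nonzero eigenvalue of $D$ is therefore at least $1-2\eta>1/10$.

**Treewidth.** For $Y\subseteq U$, call a coset *mixed* if it meets both $Y$ and $U\setminus Y$. A coset with $y$ elements in $Y$ contributes $y-y^2/5$ to $\langle1_Y,D1_Y\rangle$. Hence
$$\tfrac65\cdot\#\{\text{mixed cosets}\}\ \ge\ \tfrac1{10}\,|Y|\left(1-|Y|/|U|\right).\tag{5}$$

Put $b=\mathrm{tw}(X)+1$. We claim that $b\ge|U|/270$, and may assume $b\le|U|/3$. By the balanced separator lemma [16, Chapter 7], deleting some set $S$ of at most $b$ vertices leaves two parts with no edges between them, each containing at most $2|U|/3$ elements of $U$.

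Let $Y$ be the set of elements of $U$ in the part that has more of them. Then $|U|/3\le|Y|\le2|U|/3$. Every mixed coset lies in $S$ or has a neighbour in $S$, so there are at most $5b$ mixed cosets. Now (5) gives $6b\ge|U|/45$, as claimed.

Take the least $m\ge3$ with $|U_m|\ge270(t+1)$. Then $\mathrm{tw}(X)\ge t$ and $|E(X)|=5|U_m|=O(t)$. ∎

## 4. Proof of Theorem 1(a)

The upper bound holds because every graph in (1) has at most $k$ edges. We prove the lower bound.

### 4.1 Inserting the expander

Let $H$ be a pattern with $h$ edges. Suppose each vertex has a *type* $0$, $\mathsf L$ or $\mathsf R$, and the edges joining type $\mathsf L$ to type $\mathsf R$ form a nonempty matching $T$.

For $k\ge Ch$, put $t=\lfloor k/(Ch)\rfloor$ and take $X$ and $\Gamma$ from Lemma 5. Define a graph $Q$ as follows.

- A vertex of type $0$ has one copy.
- A vertex $v$ of type $\mathsf L$ has copies $(v,y)$ for $y\in L$.
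- A vertex $v$ of type $\mathsf R$ has copies $(v,z)$ for $z\in R$.

Each edge $yz$ of $X$ selects one copy of every vertex of $H$. Place a copy of $H$ on the selected vertices, and take the union over all edges $yz$. The union has at most $hCt\le k$ edges. Add isolated edges to obtain a pattern $Q$ with exactly $k$ edges.

Each of these copies of $H$ is induced in $Q$. The group $\Gamma$ acts on $Q$ through the second coordinates, fixing all other vertices. The edges of $Q$ over any $e\in T$ form a copy of $X$. The construction also gives:

> $(\ast)$ Let $vv'\in E(H)$, where $v'$ has type $0$ or the same type as $v$. Then each copy of $v$ meets exactly one edge over $vv'$, and the stabiliser of that copy fixes this edge.

Let $v$ be an end of $e\in T$. A fracture of $Q$ *detaches $e$ at $v$* if, at every copy of $v$, the five edges over $e$ are singleton blocks.

**Lemma 6.** Suppose $w_\Phi(k)<t$. Then every invariant fracture $\tau$ of $Q$ with $c(Q^\tau)\ne0$ detaches each $e\in T$ at one or both ends.

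*Proof.* Let $v$ be an end of $e$, and fix a copy of $v$. Its stabiliser is transitive on the five edges over $e$ at this copy. By $(\ast)$ it fixes all other edges there, because $T$ is a matching.

If one of the five edges shares a block with a fixed edge, that block is invariant and so contains all five. Otherwise the five edges are partitioned into blocks of equal size, which must be 1 or 5. So the five edges are either all singletons or all in one block. Since $\Gamma$ is transitive on each side of $X$, the same alternative holds at every copy of $v$.

If $e$ is detached at neither end, then $Q^\tau$ contains $X$. So $\mathrm{tw}(Q^\tau)\ge t$, which forces $c(Q^\tau)=0$. ∎

In each of the next two cases we choose a typed pattern $H$ depending only on $\Phi$. We then derive a contradiction from $w_\Phi(k)<t$ for all large $k$. This gives $w_\Phi(k)\ge\lfloor k/(Ch)\rfloor$, as required.

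### 4.2 Case 1: some star forest is not a member

Every star forest is an induced subgraph of some $aK_{1,b}$. Let $b$ be least such that $aK_{1,b}$ is a non-member for some $a$, and fix such an $a$. All matchings are members, so $b\ge2$.

Let $H$ be an edge $e=ux$ with $b-1$ leaves attached at each end. Give $u$ and its leaves type $\mathsf L$, and give $x$ and its leaves type $\mathsf R$. Let $k$ be large enough that $t\ge a$.

Let $\sigma_u$, $\sigma_x$ and $\sigma_{ux}$ be the coarsest fractures of $Q$ that detach $e$ at $u$, at $x$, and at both ends, respectively. They are invariant. By Lemma 6, every invariant $\tau$ with $c(Q^\tau)\ne0$ lies below $\sigma_u$ or $\sigma_x$. It lies below both exactly when it lies below $\sigma_{ux}$. So (3) gives
$$\Phi(Q)\equiv\Phi(Q^{\sigma_u})+\Phi(Q^{\sigma_x})-\Phi(Q^{\sigma_{ux}})\pmod5.$$

Each of $Q^{\sigma_u}$ and $Q^{\sigma_x}$ has at least $a$ components $K_{1,b+4}$, so neither is a member. The graph $Q^{\sigma_{ux}}$ is a star forest of maximum degree $b-1$, so it is a member by the choice of $b$. Hence $\Phi(Q)\equiv-1\pmod5$. This contradicts $\Phi(Q)\in\{0,1\}$.

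### 4.3 Case 2: all star forests are members

**The rank.** Call an edge *inner* if both of its ends have degree at least 2. A pattern without inner edges is a star forest.

A *layering* of a pattern is a labelling $\lambda$ of its vertices by positive integers such that:

- **(L1)** the ends of each inner edge have different labels;
- **(L2)** for each vertex $v$ and each $j<\lambda(v)$, at most one inner edge joins $v$ to a vertex with label $j$.

Every injective labelling is a layering. An inner edge has *level* $(i,j)$ if its *upper* end has label $i$ and its *lower* end has label $j<i$.

Suppose the pattern has an inner edge. The *rank* of the layering is the triple $(i,j,r)$, where $(i,j)$ is the lexicographically largest level that occurs, and $r$ is the largest number of edges of this level with a common lower end. Ranks are ordered lexicographically, which is a well-order.

Some pattern is a non-member: take any non-member and attach a leaf to each isolated vertex. Every non-member pattern has an inner edge, by the assumption of this case. **Choose a non-member pattern $H$ and a layering $\lambda$ of $H$ whose rank $(i,j,r)$ is as small as possible.**

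**The types.** At each vertex that is the lower end of an edge of level $(i,j)$, choose one such edge. Let $T$ be the set of chosen edges. By (L2), $T$ is a matching. Assign types as follows.

- The upper ends of the edges of $T$ have type $\mathsf R$.
- Any other vertex of degree at least 2 has type $0$ if its label is less than $j$, and type $\mathsf L$ otherwise.
- Both ends of an isolated edge have type $0$. Every other leaf has the type of its neighbour.

We check that the $\mathsf L$–$\mathsf R$ edges are exactly those of $T$. The edges of $T$ are clearly of this kind. Conversely, an $\mathsf L$–$\mathsf R$ edge is inner, its $\mathsf R$-end has label $i$, and its $\mathsf L$-end has label at least $j$. By (L1) and the maximality of $(i,j)$, the latter label equals $j$. By (L2), the edge belongs to $T$.

So Section 4.1 applies. The resulting graph $Q$ contains an induced copy of $H$ and is therefore a non-member.

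**A nonzero coefficient.** Let $\sigma$ be minimal among the invariant fractures with $\Phi(Q^\sigma)=0$. We have $c(Q^\bot)=\Phi(M_k)=1$, so $\sigma\neq\bot$. Induction using (3) gives $c(Q^\tau)\equiv0\pmod 5$ for all invariant $\tau$ with $\bot<\tau<\sigma$. It follows that
$$c(Q^\sigma)\equiv-1\pmod5.$$
By Lemma 6, $\sigma$ detaches every edge of $T$ at some end.

**The rank decreases.** The graph $Q^\sigma$ is a non-member pattern, so it has an inner edge. Give each of its vertices the label of the vertex of $H$ over which it lies, and label the added isolated edges arbitrarily. We show that this is a layering of rank less than $(i,j,r)$.

The edges over $T$ are not inner in $Q^\sigma$, since they are detached. By $(\ast)$, every copy of a leaf of $H$ is a leaf of $Q$. Hence every inner edge of $Q^\sigma$ lies over an inner edge of $H$ outside $T$. This proves (L1), and shows that no level exceeds $(i,j)$.

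For (L2), let $vv'\notin T$ be an inner edge of $H$ with upper end $v$.

- If $v$ has type $0$, then $\lambda(v')<\lambda(v)<j$, so $v'$ has type $0$.
- Otherwise $v'$ has type $0$ or the type of $v$, because $vv'\notin T$.

In both cases $(\ast)$ shows that each copy of $v$ meets exactly one edge over $vv'$. Splitting vertices cannot increase this number. So (L2) passes from $H$ to $Q^\sigma$.

Finally, both ends of an edge of level $(i,j)$ outside $T$ have type $\mathsf L$. Each vertex of $H$ is the lower end of at most $r-1$ such edges. By $(\ast)$, each vertex of $Q^\sigma$ is then the lower end of at most $r-1$ inner edges of level $(i,j)$.

So either the largest level has decreased, or it is unchanged and $r$ has decreased. This contradicts the choice of $H$ and $\lambda$, and completes the proof of Theorem 1. ∎

**Proof of Theorem 2(1).** If $\Phi$ is identically true, then $N_k(G)=\binom{|E(G)|}k$. Otherwise Theorem 1 shows that $w_\Phi$ is bounded exactly when $\Phi$ has bounded matching number. Apply the theorem of [5]. ∎

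## 5. Detection

**Lemma 7.** Let $\Phi$ be hereditary, and suppose $M_s$ and $K_{1,s}$ are non-members. For each $q$, only finitely many member patterns contain no $K_q$.

*Proof.* In such a pattern, no neighbourhood contains a $q$-clique or an independent set of size $s$. By Ramsey's theorem the degrees are at most some $D=D(q,s)$. If the pattern has $k$ edges, then (4) gives $k\le2D\nu\le2D\sqrt{2sk}$. So $k\le8sD^2$. ∎

**Proof of Theorem 2(2).** By (R1), we may assume that $M_s$ and $K_{1,s}$ are non-members for some $s$. If some clique is a non-member, then Lemma 7 leaves finitely many member patterns, and the problem can be solved in polynomial time.

Suppose all cliques are members. We reduce from Clique, using cores as in [17]. Given $(G,q)$, search for a $k$ such that $\Phi_k$ is nonempty and all its graphs contain $K_q$. By Lemma 7, every sufficiently large $k=\binom m2$ has this property.

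Write $F\to F'$ if there is a homomorphism from $F$ to $F'$. Since $\Phi_k$ is finite, we can choose $H\in\Phi_k$ such that every $H'\in\Phi_k$ with $H'\to H$ also satisfies $H\to H'$. Let $J$ be the core of $H$. Thus $H\to J\to H$, and every endomorphism of $J$ is an automorphism. The graph $J$ contains a clique $v_1,\dots,v_q$.

Form $G'$ from $J$ by replacing each $v_i$ with the independent set $\{v_i\}\times V(G)$. For $i\ne j$, join $(v_i,x)$ to $(v_j,y)$ exactly when $xy\in E(G)$. Replace every other edge of $J$ by all edges between the corresponding sets. There is a projection homomorphism $\pi:G'\to J$.

A $q$-clique in $G$ gives $J\to G'$. Conversely, let $\varphi:J\to G'$ be a homomorphism. Then $\pi\varphi$ is an automorphism, and $\varphi(\pi\varphi)^{-1}$ sends each $v_i$ to some $(v_i,x_i)$. The $x_i$ form a $q$-clique in $G$.

Obtain $G''$ from $G'$ by replacing each vertex with $2k$ pairwise nonadjacent twins. If $J\to G'$, then $H\to G'$, so $H$ embeds in $G''$. Conversely, suppose some $H'\in\Phi_k$ embeds in $G''$. Then $H'\to G'\to J\to H$. The choice of $H$ gives $H\to H'$, and so $J\to G'$.

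Thus $N_k(G'')>0$ exactly when $G$ has a $q$-clique. Since $k$, $H$ and $J$ are computable from $q$ alone, this is a parameterized reduction. ∎

## 6. Approximation

We use colour coding [18] to sample copies of a simple spanning subgraph of each pattern.

**Lemma 8.** Suppose that for each $H\in\Phi_k$ we can compute a spanning subgraph $S_H$ whose components are trees or triangles. Suppose also that, on a given class of inputs,
$$\mathrm{emb}(S_H,G)\le f(k)\,n^{O(1)}\max\{1,N_k(G)\}\tag{6}$$
for a computable $f$. Then there is an FPTRAS on those inputs.

*Proof.* Fix $H$ and put $v=|V(H)|\le2k$. Colour each vertex of $G$ independently and uniformly by a vertex of $H$. Let $Z$ be the number of homomorphisms $S_H\to G$ that send each vertex into its own colour class. These maps are injective. They can be counted and uniformly sampled in polynomial time, by dynamic programming for tree components and by enumeration for triangles.

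If $Z=0$, put $Y_H=0$. Otherwise sample one such map. Put $Y_H=v^vZ/|\mathrm{Aut}(H)|$ if it is an embedding of $H$, and $Y_H=0$ if not. Each embedding of $H$ respects the colours with probability $v^{-v}$, so $\mathbb E Y_H=\mathrm{sub}(H,G)$.

The sum $Y=\sum_HY_H$ is nonnegative and has mean $N_k(G)$. If the mean is zero, then $Y=0$ always. Otherwise (6) gives $Y\le B\,\mathbb EY$, where $B=f'(k)n^{O(1)}$. By the Chernoff bound, it suffices to average $O(B\varepsilon^{-2}\log(2/\delta))$ independent samples. ∎

**Proof of Theorem 2(3).**

*Suppose all stars are members.* By (R2), we may assume that some $M_s$ is not a member. Then each $H\in\Phi_k$ has fewer than $s$ components. Let $S_H$ consist of a spanning tree of each component. If $G$ has maximum degree $\Delta\ge1$, then
$$\mathrm{emb}(S_H,G)\le n^s\Delta^k\le n^sk^k\max\Big\{1,\binom\Delta k\Big\}\le n^sk^k\max\{1,N_k(G)\}.$$
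So Lemma 8 applies.

*Suppose $K_{1,s}$ is not a member, and (ii) or (iii) holds.* If some matching is also a non-member, then there are finitely many member patterns. Under (ii) this is Lemma 7, and under (iii) not even $K_2$ is a member. So assume that all matchings are members.

Let $d$ be largest such that $aK_{1,d}$ is a member for every $a$. Then $1\le d<s$. Fix $a$ such that $aK_{1,d+1}$ is not a member.

If $\nu(G)\le2k+2$, we count exactly. In this case $G$ has a vertex cover $W$ of size at most $4k+4$, and the other vertices form at most $2^{|W|}$ classes of twins. For each $H\in\Phi_k$, enumerate the assignments of its vertices to vertices of $W$ or to twin classes. Each valid assignment contributes a product of falling factorials to $\mathrm{emb}(H,G)$.

Now let $\nu(G)\ge2k+3$. For every graph $A$ with at most $2k$ vertices, we claim that
$$\mathrm{emb}(A,G)\le\mathrm{emb}(A+K_2,G),\qquad \mathrm{emb}(A+K_3,G)\le2\,\mathrm{emb}(A+2K_2,G),\tag{7}$$
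where $+$ denotes disjoint union.

Fix an embedding of $A$ and delete its image. The remaining graph has a matching of size 3, which proves the first inequality. For the second, take an ordered triangle $(x,y,z)$ in the remaining graph.

- If $x$ and $y$ have another common neighbour $z'$, map the triangle to the ordered edges $(x,z),(y,z')$.
- Otherwise map it to $(x,y)$ followed by any ordered edge disjoint from it.

Each of these two maps is injective, which proves (7).

Given $H\in\Phi_k$, partition $V(H)$ into as many parts as possible, each spanned by a star with at least one edge. Such a partition exists, as a minimal edge cover shows. Each part induces a star or a triangle, since two adjacent leaves could be split off from any part with at least four vertices. Let $S_H$ be the union of these induced graphs. Its stars have fewer than $s$ leaves.

Call a star of $S_H$ *large* if it has more than $d$ leaves. The number of large stars is bounded by a constant depending only on $\Phi$:

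- Under (iii), $K_{1,d+1}$ is a non-member, so there are none.
- Under (ii), Ramsey's theorem bounds the degrees of members by a constant $D$. Each large star is then adjacent to at most $sD$ others. Among $a(sD+1)$ large stars, some $a$ would be pairwise nonadjacent, giving an induced $aK_{1,d+1}$.

Trim every large star to $d$ leaves. This deletes a bounded number of vertices, so it decreases the number of embeddings by a factor of at most $n^{O(1)}$. Next replace each triangle by $2K_2$. Then add isolated edges until there are $k$ edges. The result $S'$ is a star forest of maximum degree at most $d$, so $S'\in\Phi_k$. By (7),
$$\mathrm{emb}(S_H,G)\le n^{O(1)}2^k\,\mathrm{emb}(S',G)\le n^{O(1)}2^k(2k)!\,N_k(G).$$
Lemma 8 completes the proof. ∎

## 7. Proof of Theorem 3

We give two counterexamples. The first is elementary. The second shows that tractability can also come from determinants.

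**A dominant vertex.** Let a $k$-edge graph be a member if it has a vertex of degree at least $k/2+1$. Such a vertex is unique, since the degrees of any two vertices sum to at most $k+1$. Hence
$$N_k(G)=\sum_{v\in V(G)}\ \sum_{k/2+1\le j\le k}\binom{\deg v}{j}\binom{|E(G)|-\deg v}{k-j},$$
which can be computed in polynomial time. For $k=2j$, the member $K_{1,j+1}+M_{j-1}$ and the non-member $M_k$ both have matching number at least $j$.

**Cones over rooted forests.** Call a vertex $v$ of a pattern $H$ an *apex* if $H-v$ is a forest in which each component contains exactly one non-neighbour of $v$. Let the members be the patterns that have an apex. The forest $H-v$ has $\deg v$ edges, so $k=2\deg v$. We may therefore assume $k=2j$.

Take a path with $j$ edges and join a new vertex to all but one of its vertices. This is a member with matching number at least $j/2$. The matching $M_k$ is a non-member for $k\ge3$. So the condition in the conjecture fails.

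We first count the pairs consisting of a $k$-edge pattern in $G$ and an apex of it. Fix a vertex $v$ with neighbourhood $V_v$ in $G$, and a set $W\subseteq V_v$ of size $j$. Consider the patterns in $G$ in which $v$ is an apex with neighbourhood $W$. They correspond bijectively to the spanning forests of $G-v$ in which each tree contains exactly one vertex outside $W$.

Let $\Lambda$ be the Laplacian of $G-v$. By the matrix-tree theorem for rooted forests [19], the number of these forests is the principal minor $\det\Lambda[W]$. Its sum over all $W$ is the coefficient of $\xi^j$ in
$$\det\big(I+\xi\,\Lambda[V_v]\big).$$
Summing over $v$, we obtain $\sum_{H\in\Phi_k}p(H)\,\mathrm{sub}(H,G)$ in polynomial time, where $p(H)$ is the number of apexes of $H$.

If $p(H)\ge2$, then two vertices of degree $k/2$ cover all but at most one edge of $H$. So $H$ and all its quotients have vertex cover number at most 3. By the homomorphism expansion [5], $\mathrm{sub}(H,G)$ can then be computed in time $f(k)n^{O(1)}$. Subtracting $(p(H)-1)\,\mathrm{sub}(H,G)$ for each such $H$ gives $N_k(G)$ in FPT time. ∎

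## 8. What remains open

For hereditary properties, the classifications of exact counting and detection are complete. The classification of approximation is not. In the hard case of Theorem 2(2) there is no FPTRAS unless Clique has a randomized FPT algorithm. This leaves undecided the hereditary properties that contain all cliques and all matchings, exclude a star, and are not closed under disjoint unions.

An explicit classification of exact counting for arbitrary properties also remains open. It would have to account for both algorithms of Section 7.
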